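# Short proofs that $F_2$ has alternating and large-rank characteristic simple quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanany proved that infinitely many alternating groups are quotients of the free group $F_2$ by characteristic subgroups. His proof uses the classification of finite simple groups. We give a short elementary proof, which produces the alternating group of degree $(4m+1)^2$ for every $m\ge1$. We also give a short proof of his companion theorem on characteristic quotients of unbounded Lie rank.

## 1. Introduction

A group is a *characteristic quotient* of $F_2$ if it is isomorphic to $F_2/C$ for a characteristic subgroup $C$.

**Previous results.** Chen, Lubotzky and Tiep [CLT] found the first finite simple characteristic quotients of $F_2$, of types $\mathrm{PSL}_3$ and $\mathrm{PSU}_3$. They used the relation between $\mathrm{Aut}(F_2)$ and the braid group $B_4$ discovered in [DFG]. They asked whether alternating groups occur, and whether groups of unbounded Lie rank occur. Hanany answered both questions:

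- Infinitely many alternating groups are characteristic quotients of $F_2$ [H, Theorem 1.3].
- For every $n\ge3$, so is $\mathrm{PSL}_{\binom n2}(\mathbb F)$ for infinitely many finite fields $\mathbb F$ [H, Theorem 1.2].

He also reports the example $A_{25}$, and conjectures that all sufficiently large alternating groups occur. We know of no other proofs of his two theorems. We reprove both, in the following forms.

**Theorem A.** *For every $m\ge1$, the alternating group of degree $(4m+1)^2$ is a characteristic quotient of $F_2$.*

**Theorem B.** *For every $n\ge3$ and all but finitely many primes $p$, the group $\mathrm{PSL}_{\binom n2}(\mathbb F_p)$ is a characteristic quotient of $F_2$.*

**What is new.** For alternating groups, [H] lets $B_4$ act on equivalence classes of quadruples in $\mathrm{PSL}_2(\mathbb F_p)$. Primitivity on one orbit is proved using trace coordinates and unipotent decompositions. The Guralnick–Magaard theorem, which depends on the classification, is then applied, and product actions and actions on subsets are excluded. The size of the orbit is not determined.

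We use the Hurwitz action on four cycles glued together like a tree. Primitivity takes one paragraph, and two commutators produce a 3-cycle. The proof needs neither the classification nor finite fields. The explicit family of degrees in Theorem A is also new.

For Theorem B we use the same family of representations as [H], but construct it directly and prove Zariski density by one computation with polynomials in three variables. This replaces the irreducibility and branching theorems of Jackson–Kerler, Kuperberg's density criterion, the separate analysis of $B_3$, and the Larsen–Lubotzky specialization lemma.

**Results used.** Beyond textbook facts, we use three theorems. The third is needed only for Theorem B.

- **Nielsen** [LS, §I.4]. The kernel of $\mathrm{Aut}(F_2)\to\mathrm{GL}_2(\mathbb Z)$ is $\mathrm{Inn}(F_2)$.
- **Jordan** [DM, Theorem 3.3A]. A finite primitive permutation group containing a 3-cycle contains the alternating group.
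- **Strong approximation** [MVW, N]. A finitely generated Zariski-dense subgroup of $\mathrm{SL}_N(\mathbb Q)$ reduces onto $\mathrm{SL}_N(\mathbb F_p)$ for all but finitely many primes $p$.

**Sources of ideas.** Lemma 1 is the reduction used in [DFG, CLT, H], and we include its proof. The use of coprime powers of a braid generator in Lemma 4 follows [H]. Cacti, their enumeration and the transitivity of the braid action are known [GJ, EHZZ, LO]. Hurwitz actions with large monodromy are studied in [K, RV], and our action for $m=1$ is the degree 25 example in [R].

The representations in Section 4 are those of Lawrence [L], in a version of the Verma module model of [JK]. Their degeneration to symmetric powers of the Burau representation is known [I, Proposition 2.2]. The symmetric square case appears in Stoimenow's work on density [S], and Lemma 8 is akin to universality results in quantum optics [OZ].

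Maps are composed from right to left, and $[u,v]=uvu^{-1}v^{-1}$. The support $\operatorname{supp}u$ of a permutation is the set of points it moves.

## 2. From braids to characteristic subgroups

The *braid relations* are
$$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad \sigma_2\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3,\qquad \sigma_1\sigma_3=\sigma_3\sigma_1 .$$
Given elements of a group $H$ satisfying them, put
$$X=\sigma_1\sigma_3^{-1},\qquad Y=\sigma_2X\sigma_2^{-1}.$$
The $\sigma_i$ are conjugate to one another, so $X$ and $Y$ are commutators.

**Lemma 1.** *The $\sigma_i$ normalize $\langle X,Y\rangle$. Suppose that some $\theta\in\mathrm{Aut}(H)$ satisfies $\theta(\sigma_i)=\sigma_i^{-1}$ for all $i$, or $\theta(\sigma_i)=\sigma_{4-i}^{-1}$ for all $i$. Then $\langle X,Y\rangle$ is a characteristic quotient of $F_2$.*

*Proof.* Let $c_i$ be conjugation by $\sigma_i$. Then $c_1(X)=X$, $c_2(X)=Y$, and
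$$c_1(Y)=\sigma_2\sigma_1(\sigma_2\sigma_3^{-1}\sigma_2^{-1})\sigma_1^{-1}=\sigma_2\sigma_1(\sigma_3^{-1}\sigma_2^{-1}\sigma_3)\sigma_1^{-1}=YX^{-1}.$$
Applying $c_1c_2c_1=c_2c_1c_2$ to $X$ gives $YX^{-1}=c_2(Y)Y^{-1}$. Hence $c_2(Y)=YX^{-1}Y$ and $c_2^{-1}(X)=XY^{-1}X$. So $\sigma_1$, $\sigma_2$ and $\sigma_3=X^{-1}\sigma_1$ normalize $\langle X,Y\rangle$. Also $\theta(X)=X^e$ with $e=\pm1$, and $\theta(Y)=c_2^{-1}(X^e)=(XY^{-1}X)^e$.

It follows that the kernel of the map $F_2=\langle x,y\rangle\to H$, $(x,y)\mapsto(X,Y)$, is stabilized by the three automorphisms sending $(x,y)$ to
$$(x,\,yx^{-1}),\qquad (y,\,yx^{-1}y),\qquad (x^e,\,(xy^{-1}x)^e).$$
On $\mathbb Z^2$ the first two induce $P=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$. These generate $\mathrm{SL}_2(\mathbb Z)$, since $QP^2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The third has determinant $-1$. The kernel is normal, so it is characteristic by Nielsen's theorem. ∎

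## 3. Alternating groups

### 3.1. Cacti

Fix $m\ge1$. For $r\le4$, consider a tuple $(g_1,\dots,g_r)$ of $(m+1)$-cycles in $\mathrm{Sym}(4m+1)$, and write $S_i=\operatorname{supp}g_i$. Its *incidence graph* is the bipartite graph on the indices $1,\dots,r$ and the points of $\bigcup S_i$ in which $i$ is joined to each point of $S_i$.

The tuple is an *$r$-cactus* if this graph is a tree. In particular, two supports in a cactus share at most one point. A cactus is a *windmill* if one point lies in all the supports.

The incidence graph has $r(m+1)$ edges. So the tuple is a cactus exactly when $\langle g_1,\dots,g_r\rangle$ has a single nontrivial orbit, of size $rm+1$. Cacti are therefore preserved by the *Hurwitz moves*
$$\sigma_i:(\dots,g_i,g_{i+1},\dots)\longmapsto(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots).$$
These moves satisfy the braid relations, preserve the product $g_1\cdots g_r$, and commute with simultaneous conjugation. The composite $\delta_r=\sigma_{r-1}\cdots\sigma_1$ satisfies
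$$\delta_r(g_1,\dots,g_r)=g_1(g_2,\dots,g_r,g_1)g_1^{-1}.\tag{1}$$
By iteration, $\delta_r^r$ is conjugation by $g_1\cdots g_r$. In particular, $\sigma_i^2$ conjugates the two entries $g_i,g_{i+1}$ by $g_ig_{i+1}$.

Let $\Omega$ be the set of 4-cacti up to simultaneous conjugation, and let
$$G=\langle\sigma_1,\sigma_2,\sigma_3\rangle\le\mathrm{Sym}(\Omega).$$
A class in $\Omega$ is determined by how the cycles meet and by the relative positions of the meeting points along each cycle. There are four shapes.

| Shape | Number of classes |
|---|---|
| Windmill | $1$ |
| Three cycles through one point, with the fourth attached at one of their other $3m$ points | $4\cdot3m$ |
| A chain of four cycles, with three distinct meeting points | $12\cdot m^2$ |
| One cycle with the other three attached at distinct points | $4\cdot m(m-1)$ |

Thus $|\Omega|=(4m+1)^2$. Let $w\in\Omega$ be the windmill.

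### 3.2. Primitivity

**Lemma 2.** *Hurwitz moves take every $r$-cactus to a windmill, and the product of an $r$-cactus is a single cycle on $\bigcup S_i$. In particular, $G$ is transitive.*

*Proof.* The product of a windmill with common point $p$ is the cycle
$$(p,\ g_rp,\dots,g_r^mp,\ \dots,\ g_1p,\dots,g_1^mp).$$
So the second assertion follows from the first, which we prove by induction. It is trivial for $r\le2$.

Some support meets the union of the others in exactly one point: take an index farthest from the index $1$ in the tree. By (1) we may assume that this support is $S_r$. By induction we may assume that $(g_1,\dots,g_{r-1})$ is a windmill. The move $\delta_{r-1}^{r-1}$ conjugates this windmill by its product, a cycle on $S_1\cup\dots\cup S_{r-1}$. A power of this move carries the common point to the point where $S_r$ is attached. ∎

**Lemma 3.** *Let $z\in\Omega$. If $S_i\cap S_{i+1}=\varnothing$, then $\sigma_i^2z=z\ne\sigma_iz$. Otherwise $\sigma_i^{2m+1}z=z$.*

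*Proof.* In the first case $\sigma_i$ swaps $g_i$ and $g_{i+1}$. A permutation conjugating the tuple to the swapped tuple would have even order. But it would centralize the $(4m+1)$-cycle $g_1g_2g_3g_4$, whose centralizer has odd order. So $\sigma_iz\ne z$.

In the second case, the pair $(g_i,g_{i+1})$ and its image under $\sigma_i$ are windmills on the same $2m+1$ points. They are therefore conjugate by a permutation $\pi$ of these points. This $\pi$ centralizes their common product, a $(2m+1)$-cycle, so $\pi^{2m+1}=1$. Since $\sigma_i$ commutes with conjugation, $\sigma_i^{2m+1}$ fixes the pair. ∎

**Lemma 4.** *$G$ is primitive.*

*Proof.* By (1), $\delta=\delta_4$ acts on $\Omega$ by shifting the entries cyclically. So $\delta w=w$ and $\delta^{-1}\sigma_i\delta=\sigma_{i+1}$ for $i=1,2$. Hence $G=\langle\delta,\sigma_1\rangle$.

Let $B$ be a block containing $w$ and some $z\ne w$. Then $\delta B=B$. Suppose that in $z$ there is a point $p_i\in S_i\cap S_{i+1}$ for every $i$ modulo 4. The closed walk $1,p_1,2,p_2,3,p_3,4,p_4$ passes through each index once. In a tree it must then leave each index by the edge on which it arrived. So all the $p_i$ coincide, contrary to $z\ne w$.

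After applying a power of $\delta$, we may therefore assume that $S_1\cap S_2=\varnothing$ in $z$. Now $\sigma_1^2$ fixes $z$ and $\sigma_1^{2m+1}$ fixes $w$. Both stabilize $B$, so $\sigma_1$ does too. Thus $G$ stabilizes $B$, and $B=\Omega$. ∎

### 3.3. A 3-cycle

We use the following standard observation twice.

**Lemma 5.** *Let $u,v$ be permutations of a finite set, and let $I=\operatorname{supp}u\cap\operatorname{supp}v$. Then $\operatorname{supp}[u,v]\subseteq I\cup uI\cup vI$. If $|I|=1$, then $[u,v]$ is a 3-cycle.*

*Proof.* Let $z\notin I\cup uI\cup vI$. We must show that $u^{-1}v^{-1}z=v^{-1}u^{-1}z$. By symmetry we may assume that $u$ fixes $z$. The point $v^{-1}z$ either equals $z$ or lies in $(\operatorname{supp}v)\setminus I$. In both cases $u$ fixes it, as required.

If $I=\{z\}$, then $uvz=vz\ne uz=vuz$. So $[u,v]$ is a nontrivial even permutation moving at most three points. ∎

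**Proposition 6.** *$G$ contains a 3-cycle.*

*Proof.* Define three subsets of $\Omega$:
$$D=\{S_2\cap S_3=\varnothing\},\qquad O=\{S_1\cap S_2\cap S_3\ne\varnothing\},\qquad C=\{(g_1,g_2,g_3)\text{ is a cactus}\}.$$
Then $w\in O\subseteq C$, and $C$ is invariant under $\sigma_1$ and $\sigma_2$. Put
$$a=\sigma_1^2,\qquad b=\sigma_2^2,\qquad t=\sigma_2^{2m+1}.$$
By Lemma 3, $\operatorname{supp}t=D$ and $\operatorname{supp}b\subseteq\Omega\setminus D$.

*Step 1: $D\cap a(\Omega\setminus D)=aO$.*

The move $a$ replaces $S_2$ by $g_1S_2$ and keeps $S_3$. Suppose that $S_2\cap S_3=\{p\}$. If $p\notin S_1$, then $p$ remains a common point. If $p\in S_1$, then $g_1S_2=(S_2\setminus\{p\})\cup\{g_1p\}$ is disjoint from $S_3$.

*Step 2: $abO=O$.*

Let $p\in S_1\cap S_2\cap S_3$ and put $p'=g_3p$. Both $g_1$ and $g_2$ fix $p'$. The move $b$ replaces $g_2,g_3$ by
$$g_2'=g_2g_3g_2g_3^{-1}g_2^{-1},\qquad g_3'=g_2g_3g_2^{-1}.$$
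We have $p'\in g_2S_3=\operatorname{supp}g_3'$. Since $g_3$ fixes $g_2^{-1}p$, we also have $g_2'p=p'$. Thus $p$ is the common point of $g_1$ and $g_2'$.

The move $a$ now conjugates these two cycles by $g_1g_2'$, which sends $p$ to $p'$. So after applying $ab$, the first three supports all contain $p'$. This proves $abO\subseteq O$, and equality follows by finiteness.

*Step 3: the first commutator.*

Put $v=aba^{-1}$ and $h=[t,v]$. By Step 1,
$$\operatorname{supp}t\cap\operatorname{supp}v\subseteq aO\subseteq C\cap D.$$
The permutation $t$ preserves $C\cap D$, and $v(aO)=O$ by Step 2. Lemma 5 gives
$$\operatorname{supp}h\subseteq(C\cap D)\cup O.\tag{2}$$
Moreover, $h$ moves $w$. Indeed, $t$ fixes $w$, so $hw=w$ would force $t$ to fix $v^{-1}w$. But $v^{-1}w\in aO\subseteq\operatorname{supp}t$.

*Step 4: the second commutator.*

The involution
$$\varepsilon(g_1,g_2,g_3,g_4)=(g_4^{-1},g_3^{-1},g_2^{-1},g_1^{-1})$$
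of $\Omega$ fixes $w$, and direct substitution gives $\varepsilon\sigma_i\varepsilon=\sigma_{4-i}^{-1}$. Hence $h'=\varepsilon h\varepsilon$ lies in $G$ and moves $w$.

By (2), a cactus moved by $h$ satisfies one of two conditions:

- $S_2$ and $S_3$ are disjoint and both meet $S_1$;
- $S_2$ and $S_3$ meet in a point of $S_1$.

A cactus moved by $h'$ satisfies one of the same conditions with $S_4$ in place of $S_1$.

Suppose that a cactus is moved by both. If $S_2$ and $S_3$ were disjoint, the tree would contain two different paths from the index 2 to the index 3, one through the index 1 and one through the index 4. So $S_2$ and $S_3$ meet, and their unique common point lies in $S_1$ and in $S_4$. The cactus is therefore $w$.

Thus $\operatorname{supp}h\cap\operatorname{supp}h'=\{w\}$, and $[h,h']$ is a 3-cycle by Lemma 5. ∎

### 3.4. Proof of Theorem A

By Lemma 4, Proposition 6 and Jordan's theorem, $G$ contains $\mathrm{Alt}(\Omega)$. The group $\langle X,Y\rangle$ is generated by commutators and normalized by $G$, so it is a normal subgroup of $\mathrm{Alt}(\Omega)$. It is nontrivial, because $\sigma_3w\in D$ while $\sigma_1w\notin D$. Since $|\Omega|=(4m+1)^2\ge25$, it equals $\mathrm{Alt}(\Omega)$.

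Now apply Lemma 1 with $H=\mathrm{Sym}(\Omega)$, taking $\theta$ to be conjugation by $\varepsilon$. ∎

## 4. Groups of large Lie rank

This section is independent of Section 3. Fix $d=n-2\ge1$ and $N=\binom{d+2}{2}=\binom n2$. Put $s=1/2$, and let $q\in(0,1]$ be a rational parameter.

### 4.1. The representation

Let $V_r=\mathbb Q[x_1,\dots,x_r]=V_1^{\otimes r}$. Let $T_i$ be the operator that multiplies a monomial with $x_i$-exponent $e$ by $sq^e$. Writing $x_i$ also for multiplication by $x_i$, put
$$M=x_1+T_1x_2+\dots+T_1\cdots T_{r-1}x_r .$$
If $\mu$ is a monomial in $x_2,\dots,x_r$, then $M^j\mu$ equals $x_1^j\mu$ plus terms of lower degree in $x_1$. So the elements $M^j\mu$ form a basis of $V_r$. In each degree the change of basis is unitriangular, with entries polynomial in $q$.

Define a degree-preserving operator $R$ on $V_2$, commuting with $M$, by
$$R(M^jx_2^k)=s^kM^jx_1^k .$$
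Let $R_i$ act as $R$ on the tensor factors $i$ and $i+1$ of $V_r$.

For $e\ge1$ put
$$\gamma_e=(1+q+\dots+q^{e-1})(1-s^2q^{e-1})>0.$$
Give $V_1$ the inner product in which the monomials are orthogonal and $\|x_1^e\|^2=\gamma_1\cdots\gamma_e$. Give $V_r$ the product inner product.

**Lemma 7.**

1. *The $R_i$ commute with $M$ and satisfy the braid relations.*
2. *In degree $e$, the operator $R$ has the distinct eigenvalues $\lambda_k=(-s^2)^kq^{k(k-1)/2}$ for $0\le k\le e$.*
3. *The $R_i$ are self-adjoint.*

*Proof.* (1) The factors $i$ and $i+1$ enter $M$ only through $x_i+T_ix_{i+1}$ and $T_iT_{i+1}$. Both commute with $R_i$. Clearly $R_1R_3=R_3R_1$.

It remains to check $R_1R_2R_1=R_2R_1R_2$ on $V_3$. Both sides commute with $M$, so it suffices to test homogeneous polynomials $f(x_2,x_3)$. If $f$ has degree $k$, the definition gives $R_2R_1f(x_2,x_3)=s^kf(x_1,x_2)$. Hence both sides send $f(x_2,x_3)$ to $s^k(Rf)(x_1,x_2)$.

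(2) Modulo $MV_2$ we have $x_1^{i+1}x_2^j\equiv-sq^ix_1^ix_2^{j+1}$. Therefore $Rx_2^k=s^kx_1^k\equiv\lambda_kx_2^k$. In degree $e$, the subspaces $M^jV_2$ cut out a complete flag. The operator $R$ preserves it and acts on the successive quotients by $\lambda_e,\dots,\lambda_0$. These numbers have distinct absolute values.

(3) The adjoint $\partial_i$ of $x_i$ sends $x_i^e$ to $\gamma_ex_i^{e-1}$, where $\gamma_0=0$. Since $\gamma_{e+1}-q\gamma_e=1-s^2q^{2e}$, we have
$$\partial_ix_i-qx_i\partial_i=1-T_i^2,\qquad T_ix_i=qx_iT_i,\qquad \partial_iT_i=qT_i\partial_i .$$
On $V_2$ we have $M^*=\partial_1+T_1\partial_2$, and these relations give
$$M^*M-qMM^*=1-T_1^2T_2^2.$$
The right side is a scalar in each degree. So $Z=M^*R-RM^*$ satisfies $ZM=qMZ$. Also $Zx_2^k=0$, since both terms equal $s^k\gamma_kx_1^{k-1}$. Hence $Z=0$.

Taking adjoints, $R^*$ commutes with $M$. So $R$ and $R^*$ both preserve the flag in (2). In an orthogonal basis adapted to this flag, $R$ is both upper and lower triangular. It is therefore diagonal, and so self-adjoint. ∎

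Let $W$ be the degree $d$ part of $V_4/MV_4$. It has a basis consisting of the $N$ monomials of degree $d$ in $x_2,x_3,x_4$. In this basis the $R_i$ induce matrices $\sigma_i\in\mathrm{GL}_N(\mathbb Q)$. They satisfy the braid relations, and their entries are polynomials in $q$.

Identify $W$ with the orthogonal complement of $MV_4$ in degree $d$, which the self-adjoint $R_i$ preserve. The resulting Gram matrix $J\in\mathrm{GL}_N(\mathbb Q)$ satisfies
$$J\sigma_i=\sigma_i^{\mathsf T}J\qquad(i=1,2,3).\tag{3}$$

Each $\sigma_i$ is diagonalizable, with eigenvalues among $\lambda_0,\dots,\lambda_d$. Let $K_i$ act as the integer $k$ on its $\lambda_k$-eigenspace. By Lagrange interpolation, the entries of $K_i$ are rational functions of $q$ with no poles in $(0,1]$.

### 4.2. Zariski density

**Lemma 8.** *For all but finitely many $q$, the matrices $K_i$ and $K_i^2$ ($i=1,2,3$) generate the Lie algebra $\mathfrak{gl}_N(\mathbb C)$, and $X=\sigma_1\sigma_3^{-1}$ is not scalar.*

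*Proof.* It suffices to prove both assertions at $q=1$. Each is then witnessed by a rational function of $q$ that is nonzero at 1. For the first assertion, take the determinant of $N^2$ iterated brackets that form a basis at $q=1$.

So let $q=1$, and extend scalars. Now $M$ is multiplication by $f=x_1+sx_2+s^2x_3+s^3x_4$. The operator $R_i$ is the algebra automorphism
$$x_i\mapsto(1-s^2)x_i+sx_{i+1},\qquad x_{i+1}\mapsto sx_i,$$
fixing the other variables. Give the real linear forms the inner product in which the $x_i$ are orthonormal. Then $R_i$ multiplies the unit vector
$$u_i=(sx_i-x_{i+1})/\sqrt{1+s^2}\in f^\perp$$
by $-s^2$ and fixes $u_i^\perp$ pointwise. Thus $W=\mathrm{Sym}^d(f^\perp)$, and $K_i$ is the derivation extending orthogonal projection onto the line of $u_i$.

Choose an orthonormal basis $y_1=u_1$, $y_2$, $y_3=u_3$ of $f^\perp$. The matrix $X$ fixes $y_2^d$ and multiplies $y_1^d$ by $(-s^2)^d$, so it is not scalar.

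Write $u_2=\sum c_jy_j$. Then $c_1=c_3=-2/5$ and $c_2^2=17/25$, so all $c_j$ are nonzero. With $e_{ij}=y_i\,\partial/\partial y_j$, we have
$$K_1=e_{11},\qquad K_3=e_{33},\qquad K_2=\sum_{i,j}c_ic_je_{ij}.$$

Let $\mathfrak g$ be the Lie algebra generated by the $K_i$ and $K_i^2$. We use twice the fact that a subspace invariant under commuting diagonalizable operators contains the joint eigencomponents of each of its elements.

The six operators $e_{ij}$ with $i\ne j$ have distinct nonzero weights under $(\operatorname{ad}K_1,\operatorname{ad}K_3)$. Decomposing $K_2$ shows that they all lie in $\mathfrak g$. By exponentiation, $\mathfrak g$ is normalized by $\mathrm{SL}_3(\mathbb C)$.

Next, $e_{13}$ is a linear combination, with nonzero coefficients, of the matrix units
$$y_1^iy_2^jy_3^k\longmapsto y_1^{i+1}y_2^jy_3^{k-1}\qquad(i+j+k=d,\ k\ge1).$$
Their weights under $(\operatorname{ad}(K_1^2),\operatorname{ad}(K_3^2))$ are the distinct pairs $(2i+1,\,1-2k)$. So each of these matrix units lies in $\mathfrak g$.

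The group $\mathrm{SL}_3(\mathbb C)$ realizes every permutation of the variables up to signs. Hence $\mathfrak g$ contains every matrix unit $\mu\mapsto\mu y_i/y_j$ between monomials, with $i\ne j$. These steps connect any two monomials of degree $d$, so their brackets generate $\mathfrak{sl}_N(\mathbb C)$. Finally $\operatorname{tr}K_1\ne0$, so $\mathfrak g=\mathfrak{gl}_N(\mathbb C)$. ∎

### 4.3. Proof of Theorem B

Fix $q=3^{-j}$, with $j\ge1$, for which the conclusions of Lemma 8 hold. Let $\mathbf G\le\mathrm{GL}_N(\mathbb C)$ be the Zariski closure of $\langle\sigma_1,\sigma_2,\sigma_3\rangle$.

Since $\lambda_k^2=(16q)^{-k}q^{k^2}$, the matrix $\sigma_i^2$ is the image of $((16q)^{-1},q)$ under the algebraic homomorphism
$$(\mathbb C^\times)^2\to\mathrm{GL}_N(\mathbb C),\qquad(\alpha,\beta)\mapsto\alpha^{K_i}\beta^{K_i^2}.$$
The numbers $(16q)^{-1}$ and $q$ are multiplicatively independent, so this point generates a Zariski-dense subgroup of $(\mathbb C^\times)^2$. Hence $\mathbf G$ contains the whole image, and its Lie algebra contains $K_i$ and $K_i^2$. By Lemma 8, $\mathbf G=\mathrm{GL}_N(\mathbb C)$.

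By Lemma 1, the Zariski closure of $\langle X,Y\rangle$ is normalized by $\mathbf G$. It is therefore a noncentral normal subgroup of $\mathrm{SL}_N(\mathbb C)$, and so equals $\mathrm{SL}_N(\mathbb C)$.

For all but finitely many primes $p$, the matrices $\sigma_i$ and $J$ reduce to invertible matrices modulo $p$, and by strong approximation $X$ and $Y$ generate $\mathrm{SL}_N(\mathbb F_p)$. By (3), the automorphism
$$\theta(g)=J^{-1}(g^{\mathsf T})^{-1}J$$
of $H=\mathrm{PGL}_N(\mathbb F_p)$ inverts each $\sigma_i$. Lemma 1 shows that $\mathrm{PSL}_N(\mathbb F_p)$ is a characteristic quotient of $F_2$. ∎

## References

[CLT] W. Y. Chen, A. Lubotzky, P. H. Tiep, *Finite simple characteristic quotients of the free group of rank 2*, Comment. Math. Helv. (2025), doi:10.4171/CMH/600.

[DFG] J. L. Dyer, E. Formanek, E. K. Grossman, *On the linearity of automorphism groups of free groups*, Arch. Math. 38 (1982), 404–409.

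[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

[EHZZ] M. El Marraki, N. Hanusse, J. Zipperer, A. Zvonkin, *Cacti, braids and complex polynomials*, Sém. Lothar. Combin. 37 (1996).

[GJ] I. P. Goulden, D. M. Jackson, *The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group*, European J. Combin. 13 (1992).

[H] L. Hanany, *The Yang–Baxter equation and characteristic finite simple quotients of the free group of rank 2*, arXiv:2510.03210.

[I] T. Ito, *Topological formula of the loop expansion of the colored Jones polynomials*, arXiv:1411.5418.

[JK] C. Jackson, T. Kerler, *The Lawrence–Krammer–Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$*, Adv. Math. 228 (2011).

[K] P. Kluitmann, *Hurwitz action and finite quotients of braid groups*, in *Braids*, Contemp. Math. 78 (1988).

[L] R. J. Lawrence, *Homological representations of the Hecke algebra*, Comm. Math. Phys. 135 (1990).

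[LO] F. Liu, B. Osserman, *The irreducibility of certain pure-cycle Hurwitz spaces*, Amer. J. Math. 130 (2008).

[LS] R. C. Lyndon, P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[MVW] C. R. Matthews, L. N. Vaserstein, B. Weisfeiler, *Congruence properties of Zariski-dense subgroups I*, Proc. London Math. Soc. 48 (1984).

[N] M. V. Nori, *On subgroups of $\mathrm{GL}_n(\mathbb F_p)$*, Invent. Math. 88 (1987).

[OZ] M. Oszmaniec, Z. Zimborás, *Universal extensions of restricted classes of quantum operations*, Phys. Rev. Lett. 119 (2017).

[R] D. P. Roberts, *Hurwitz number fields*, New York J. Math. 23 (2017).

[RV] D. P. Roberts, A. Venkatesh, *Hurwitz monodromy and full number fields*, Algebra Number Theory 9 (2015).

[S] A. Stoimenow, *The density of Lawrence–Krammer and non-conjugate braid representations of links*, arXiv:0809.0033.
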